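\documentclass[12pt]{amsart}
\usepackage[top=0.75in, bottom=0.75in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\dd}{\,\mathrm{d}}
\begin{document}

\title[Blowup Rate and Universality]{Blowup Rate and Universality of the Singularity of a 1D Model for the 3D Axisymmetric Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singularities that the Choi--Kiselev--Yao model forms from general initial data. Every solution whose density is nondecreasing and vanishes to a finite order $s>1$ at the origin blows up, only at the origin, and exactly at the self-similar rate. For $s$ close to $1$, all these solutions converge after rescaling to a single self-similar profile. The data can be arbitrarily large and far from the profile, and the proofs use no numerical computation.
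\end{abstract}
\maketitle

\section{Introduction and Main Results}
\label{intro}
The computations of Luo and Hou \cite{LH} indicate that a smooth axisymmetric Euler flow can become singular at a hyperbolic point on a solid wall, and that the singularity is self-similar. Chen and Hou \cite{CH22} proved, with computer assistance, that a nearly self-similar singularity forms from data close to an approximate profile. This leaves open why a solution that starts far from a profile should approach it, or even blow up at the same rate. In this paper we study this question for a 1D model of the flow along the wall.

The model was introduced by Choi, Kiselev and Yao \cite{CKY}, using the approximation of the Biot--Savart law found by Kiselev and \v Sver\'ak \cite{KS}. The CKY model is the system on $[0,1]$
\begin{subequations}\label{cky}
\begin{align}
&\partial_tw+u\partial_xw=\partial_x\rho,\qquad \partial_t\rho+u\partial_x\rho=0,\\
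&u=-x\Omega,\qquad \Omega(x,t)=\int_x^1\frac{w(y,t)}{y}\dd y .
\end{align}
\end{subequations}
Finite-time blowup was proved in \cite{CKY} for particular data, and in \cite{CHKLSY} by a functional argument. Neither proof identifies the rate or the shape of the singularity. Hou and Liu \cite{HL} looked for solutions with
\[
w=(T-t)^{-1}W(\xi),\quad u=(T-t)^{c_l-1}U(\xi),\quad \rho=(T-t)^{c_l-2}\Theta(\xi),\quad \xi=\frac{x}{(T-t)^{c_l}},
\]
which leads to the self-similar equations on $\mathbf R^+$
\begin{equation}\label{targ}
(c_l\xi+U)\Theta'=(c_l-2)\Theta,\quad (c_l\xi+U)W'+W=\Theta',\quad U=-\xi\int_\xi^\infty\frac{W(y)}{y}\dd y .
\end{equation}
They constructed profiles with $\Theta\sim\xi^s$ at the origin for $s=2,3,4,5$, with computer assistance. In simulations from general data they observed that the vorticity grows like $(T-t)^{-1}$, that the rescaled solution approaches a profile depending only on the leading order $s$ of the density, and that the final velocity behaves like $x^{1-1/c_l}$.

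Later proofs of self-similar blowup in this scenario begin near a profile. This is so for the Boussinesq and Euler equations with $C^{1,\alpha}$ velocity and small $\alpha$ \cite{CH21}, which builds on Elgindi's work \cite{E}. It is also so for the Hou--Luo model \cite{CHH}, including the recent analytic proof of Huang and Li \cite{HuangLi} based on the profile of \cite{HQWW}. Chen, Hou and Huang \cite[Section 8]{CHH} raise the question whether one profile governs a large class of data. The computations in \cite{CHL} show that for the Hou--Luo model the answer depends on the order of vanishing of the data.

Let $s=1+\beta>1$. We say that the initial data have \emph{order $s$} if
\begin{equation}\label{data}
\begin{gathered}
w_0\in C^1[0,1],\quad w_0(0)=0,\quad \rho_0(0)=0,\\
\rho_0'(x)=x^{\beta}f(x),\quad f\in C^1[0,1],\quad f\ge0,\quad f(0)>0 .
\end{gathered}
\end{equation}
There is no condition on the size of the data or on the sign of $w_0$. The class contains all smooth data with $w_0(0)=\rho_0(0)=\rho_0'(0)=0$ and $\rho_0$ nondecreasing and not flat at the origin. In particular it contains all the data simulated in \cite{HL}. Our main results are the following two Theorems.

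\begin{Thm}\label{rate}
Let $s>1$. Every solution of \eqref{cky} with data of order $s$ blows up at a finite time $T$, and $w$, $\rho_x$ stay bounded on $[\delta,1]\times[0,T)$ for each $\delta>0$. For $t$ close to $T$, each of
\[
\|u_x(t)\|_{L^\infty},\qquad \|w(t)\|_{L^\infty},\qquad \|\rho_x(t)\|_{L^\infty}^{1/2}
\]
is bounded above and below by positive constant multiples of $(T-t)^{-1}$. Moreover,
\begin{equation}\label{ratebound}
\frac1{2s-1}\le\liminf_{t\to T}\,(T-t)|u_x(0,t)|\le\limsup_{t\to T}\,(T-t)|u_x(0,t)|\le4(2s-1).
\end{equation}
\end{Thm}

\begin{Thm}\label{universal}
There is $s_0>1$ with the following property. For each $s\in(1,s_0)$ there are an exponent $c_l=(s-1)^{-1}+O(1)$ and a solution $(W,U,\Theta)$ of \eqref{targ} with $W,\Theta'>0$, both depending only on $s$, which attract every solution with data of order $s$. Precisely, for each such solution there is $l_0>0$ such that, with $\xi=x/\big(l_0(T-t)^{c_l}\big)$,
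\begin{equation}\label{conv}
\big|(T-t)w-W(\xi)\big|+\big|(T-t)^2\rho_x-\Theta'(\xi)\big|+\Big|(T-t)\frac ux-\frac{U(\xi)}{\xi}\Big|\to0
\end{equation}
as $t\to T$, uniformly in $0<x\le1$. There are also $C_1,C_2>0$ such that, as $x\to0$,
\begin{equation}\label{final}
u(x,T)\sim-C_1x^{1-1/c_l},\qquad w(x,T)\sim\frac{C_1}{c_l}x^{-1/c_l},\qquad \rho(x,T)\sim C_2x^{1-2/c_l}.
\end{equation}
\end{Thm}

Theorem~\ref{rate} proves the first observation of Hou and Liu for every order, and it excludes blowup faster than the self-similar rate. Theorem~\ref{universal} proves the other two for $s$ close to $1$, where the density is $C^{1,\alpha}$ with small $\alpha$, as in \cite{CH21}. The number $s_0$ does not depend on the data. So for each $s\in(1,s_0)$ the profile is a global attractor, and the solution remembers its data only through $T$ and $l_0$. We do not know of an earlier result of this kind for a model of the Luo--Hou scenario. We do not prove convergence for the integer orders $s\geq2$ considered in \cite{HL}, and that problem remains open.

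The proof of Theorem~\ref{rate} uses two facts about the measure $x^{-1}\rho_x\dd x$. It moves toward the origin monotonically relative to the particles, and the logarithmic stretching factor of the flow has mean at most $s$ with respect to it, up to small errors. For Theorem~\ref{universal} we take $\Omega$ itself as the space variable. The unknowns $\rho_x/w$ and $w$ then solve a Lotka--Volterra system along the particles, and maximum principles drive every solution into a region where the rescaled flow is a contraction.

Several ingredients come from earlier work. The formula for the derivative of $\Omega$ along particles is from \cite{CKY}, and the functional in Lemma~\ref{blowup} is adapted from \cite{CHKLSY}. The variable $x^\beta$ and the use of a small H\"older exponent go back to \cite{EJ,E}. The leading-order state in Section~\ref{nearfield} is the explicit profile of \cite{CH21} written in our coordinates. Extracting damping from an outgoing flow by singular weights is the method of \cite{E,CH21,CHH,CH22}.

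In section~\ref{formation} we show that the singularity forms at the origin, and in section~\ref{determination} we determine its rate. Section~\ref{nearfield} contains the a priori estimates for $s$ close to $1$, and section~\ref{contraction} the contraction estimate. In section~\ref{existence} we construct the profiles and prove \eqref{conv}. In section~\ref{farfield} we prove \eqref{final}.

\section{Formation of the Singularity}
\label{formation}
In this section we write the model along particle paths and show that it blows up at the origin while all other particles remain regular. In this section and the next, $C$ and $c$ are positive constants that may depend on the data.

Give the particle starting at $e^{-b}$ the label $b\ge0$, and write its position as $e^{-\varphi(b,t)}$. We regard $w$, $\Omega$, $\rho_x$ and $f$ as functions of the label, and a subscript $t$ denotes the derivative at fixed label. Set
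\[
K=\varphi_b=e^L,\qquad N=wK,\qquad \Phi=\varphi-b,\qquad g=fe^{\varphi-sb}=fe^{-\beta b}e^{\Phi}.
\]
Then $\varphi_t=\Omega=\int_0^bN\dd b'$ and $\rho_x=g/K$, so \eqref{cky} becomes
\begin{equation}\label{lag}
L_t=w,\qquad w_t=ge^{-L},\qquad \Phi=\int_0^b(e^L-1)\dd b',
\end{equation}
with $L=0$ and $w=w_0$ at $t=0$. This is an ODE with smooth right-hand side in the Banach space of continuous pairs $(L,w)$ that are $O(e^{-\gamma b})$, where $\gamma=\min(1,\beta)$. Let $[0,T)$ be its maximal interval of existence. Derivatives in the label obey linear equations, so further regularity of the data persists on $[0,T)$.

From \eqref{lag},
\begin{equation}\label{Nt}
K_t=N,\qquad g_t=\Omega g,\qquad N_t=g+w^2K\ge0,\qquad p:=\Omega_t=\int_0^b(g+w^2K)\dd b'\ge0 .
\end{equation}
The values at the origin will be denoted by
\[
A(t)=\Phi(\infty,t),\qquad a(t)=A'(t)=\Omega(\infty,t)=-u_x|_{x=0}.
\]
By \eqref{Nt}, $a$ is nondecreasing. Also $w\ge w_0$ and $N\ge w_0\ge-Ce^{-b}$. Hence on bounded time intervals
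\begin{equation}\label{easy}
K\ge c,\qquad K\ge1-Ce^{-b},\qquad -C\le\Omega\le a+C,\qquad -C\le\Phi\le A+C .
\end{equation}

\begin{Lem}\label{blowup}
We have $T<\infty$. For each $b_1$, the functions $\varphi$, $K$, $w$ and $g$ are bounded on $[0,b_1]\times[0,T)$. As $t\to T$, the functions $A$, $a$ and
\[
H(t)=\int_0^t(t-t')e^{A(t')}\dd t'
\]
tend to $+\infty$.
\end{Lem}
\begin{proof}
\emph{Step 1.} We may take $b_1$ so large that $f\ge c$ for $b\ge b_1$. Let $b_2=b_1+1$ and
\[
j(t)=\int_{b_2}^\infty Ke^{b_2-b}\dd b=\int_{b_2}^\infty\big(\varphi(b,t)-\varphi(b_2,t)\big)e^{b_2-b}\dd b>0 .
\]
Then $j'\ge-C$. By \eqref{Nt} and Jensen's inequality,
\[
j''\ge\int_{b_2}^\infty ge^{b_2-b}\dd b\ge c\,e^{\varphi(b_2,t)}e^{j}.
\]
Suppose that $j''\ge Me^j$ from some time on, with $M\ge c$. Then $j'$ becomes nonnegative within a time $C/M$, and $j$ becomes infinite within a further time $C/\sqrt M$. Since $\varphi\ge0$, this shows $T<\infty$. Since $\varphi(b_2,t)\ge\varphi(b_2,t_0)-C$ for $t\ge t_0$, we can also take $M=ce^{\varphi(b_2,t_0)}$ from any time $t_0$ on. This gives
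\begin{equation}\label{liouville}
e^{\varphi(b_2,t)}\le C(T-t)^{-2}.
\end{equation}

\emph{Step 2.} Let $\psi(t)=\varphi(b_1,t)$. We claim that $\int_0^T(T-t)e^\psi\dd t<\infty$. Assume otherwise. For $b\in[b_1,b_2]$ we have $L_{tt}\ge ce^\psi/K$, so $K$ cannot remain bounded. As $L$ is convex in $t$, it follows that $K\to\infty$. By Fatou's lemma $\varphi(b_2,t)-\psi(t)\to\infty$, and \eqref{liouville} gives $(T-t)^2e^\psi\to0$.

For $b\le b_1$ we have $g\le Ce^\psi$. Put $\sigma=-\log(T-t)$, $\tilde w=(T-t)w$ and $\tilde N=(T-t)N$. Uniformly in $b\le b_1$,
\[
\tilde w_\sigma=-\tilde w+o(1),\qquad \tilde N_\sigma=(\tilde w-1)\tilde N+o(1),\qquad K_\sigma=\tilde N .
\]
Hence $\tilde w\to0$, then $\tilde N\to0$, and then $K=o(\sigma)$. So $\psi=o(\sigma)$, which makes $(T-t)e^\psi$ integrable. This contradiction proves the claim.

Integrating $L_{tt}\le Ce^\psi$ twice now bounds $K$ for $b\le b_1$. The bounds on $\varphi$, $g$ and $w$ follow.

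\emph{Step 3.} By \eqref{easy}, $L_{tt}\le Ce^{-\beta b}e^A$, so
\begin{equation}\label{Lupper}
L(b,t)\le Ce^{-b}+Ce^{-\beta b}H(t).
\end{equation}
If $H$ were bounded, then $A$ would be bounded. Then $(L,w)$ would be bounded in our Banach space, and the solution would continue past $T$. So $H\to\infty$. Since $A$ is convex, $A$ and $a$ tend to infinity as well.
\end{proof}

By \eqref{easy}, a particle located in $[\delta,1]$ has bounded label. So Lemma~\ref{blowup} proves the first sentence of Theorem~\ref{rate}.

\section{Determination of the Blowup Rate}
\label{determination}
In this section we complete the proof of Theorem~\ref{rate}. Fix a small $\epsilon>0$. Choose $t_1<T$ with $a(t_1)>1$, and then $b_1$ so large that
\begin{equation}\label{choice}
\Omega(b_1,t_1)\ge1,\qquad \int_{b_1}^\infty|w_0|\dd b\le\min\Big(1,\frac\epsilon T\Big),\qquad K\ge1-\epsilon,\qquad \Big|\frac{f}{f(0)}-1\Big|\le\epsilon,
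\end{equation}
the last two for $b\ge b_1$. Here $f(0)$ is the value at the origin. For $b\geq b_1$ and $t\ge t_1$ we then have $0\le\Omega\le a+1$, so $g$ is nondecreasing in $t$. Define
\[
I(t)=\int_{b_1}^\infty g\dd b,\qquad Y(t)=\int_{t_1}^tI\dd t' .
\]
We first prove two Lemmas. In them $O(\epsilon)$ has a constant depending only on $s$, while $C$ may depend on $\epsilon$.

\begin{Lem}\label{riccati}
For $t\ge t_1$ we have $Y'\ge\frac14e^{-\epsilon}Y^2$. Consequently $Y\le4e^\epsilon/(T-t)$.
\end{Lem}
\begin{proof}
By \eqref{Nt} and \eqref{choice}, $\Omega(b,t)\ge\int_{t_1}^t\int_{b_1}^bg(b',t')\dd b'\dd t'$. Hence
\[
I'(t)=\int_{b_1}^\infty\Omega g\dd b\ge\int_{t_1}^t\iint_{b_1<b'<b}g(b,t)g(b',t')\dd b'\dd b\dd t' .
\]
For fixed $t'<t$ write $g(b,t)=h(b)g(b,t')$, where $h(b)=\exp\int_{t'}^t\Omega(b,\cdot)$. For $b>b'\ge b_1$ we have $\Omega(b,\cdot)-\Omega(b',\cdot)\ge-\epsilon/T$. So $h(b)\ge e^{-\epsilon}h(b')$, and thus $h(b)\ge\frac12e^{-\epsilon}(h(b)+h(b'))$. By symmetry in $b$ and $b'$, the inner double integral is at least $\frac12e^{-\epsilon}I(t)I(t')$.

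Therefore $Y''\ge\frac12e^{-\epsilon}YY'$, and one integration gives the first claim. Integrating $(1/Y)'\le-\frac14e^{-\epsilon}$ from $t$ to $T$ gives the second.
\end{proof}

\begin{Lem}\label{mean}
For $t\ge t_1$ and $b\ge b_1$ we have $g\le CI$, $w^2\le C(1+I)$ and
\begin{equation}\label{aprime}
I\le a'\le\big(2s-1+O(\epsilon)\big)I+C(1+a).
\end{equation}
\end{Lem}
\begin{proof}
The function $g_0=e^{\varphi-sb}$ satisfies $\partial_bg_0=(K-s)g_0$ and vanishes at $b=\infty$. So $0\le g_0(b)=\int_b^\infty(s-K)g_0\dd b'$. With \eqref{choice} this gives
\begin{equation}\label{meanK}
g\le CI,\qquad \int_{b_1}^\infty Kg\dd b\le\big(s+O(\epsilon)\big)I .
\end{equation}
Next, along a particle $w$ is increasing and
\begin{equation}\label{energy}
(w^2)_t=-2g\,(1/K)_t .
\end{equation}
Let $w_1=w(\cdot,t_1)$. While $w\le0$ we have $w^2\le w_1^2$. Once $w>0$, the function $1/K$ decreases and $g$ increases, so \eqref{energy} can be integrated with $g$ replaced by its final value. In both cases
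\[
w^2K\le w_1^2K+2g\Big(\frac{K}{1-\epsilon}-1\Big).
\]
This proves the bound on $w^2$. Since $|w_1|\le Ce^{-\gamma b}$ and $K=\varphi_b$, integration by parts and \eqref{easy} give
\[
\int_0^\infty w_1^2K\dd b\le C(1+|A|)\le C(1+a).
\]
Insert these bounds and \eqref{meanK} in $a'=\int_0^\infty(g+w^2K)\dd b$. The labels $b\le b_1$ contribute a bounded nonnegative amount by Lemma~\ref{blowup}, and we obtain \eqref{aprime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
\emph{Step 1: the rate of $a$.} Gronwall's inequality in \eqref{aprime} gives $a\le C(1+Y)$, so $a\le C/(T-t)$ by Lemma~\ref{riccati}. Integrating \eqref{aprime} again, we get
\[
a\le\big(2s-1+O(\epsilon)\big)Y+C\big(1+|\log(T-t)|\big).
\]
Letting $t\to T$ and then $\epsilon\to0$ gives the upper bound in \eqref{ratebound}.

On the other hand, $Y\le a+C$ by \eqref{aprime}, and $I'\le(a+1)I$. Hence
\[
I\le C+(a+1)Y\le(1+o(1))a^2 .
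\]
Then \eqref{aprime} gives $-(1/a)'\le2s-1+O(\epsilon)+o(1)$. Since $1/a\to0$, the lower bound in \eqref{ratebound} follows.

From now on $\epsilon$ is fixed. We have $Y\ge c/(T-t)$ near $T$, so Lemma~\ref{riccati} and the last display give
\begin{equation}\label{Irate}
c(T-t)^{-2}\le I\le C(T-t)^{-2}.
\end{equation}
Since $\rho_x=g/K$ and $u_x=w-\Omega$, Lemmas~\ref{blowup} and \ref{mean} give all three upper bounds in the Theorem. It remains to bound $\rho_x$ and $w$ from below.

\emph{Step 2: the growth of $A$.} Let $t$ be close to $T$. For $t'\in[2t-T,t]$ and $b\ge b_1$, the upper bound on $a$ gives $g(b,t')\ge cg(b,t)$ and $e^{A(t')}\ge ce^{A(t)}$. By \eqref{Nt},
\[
a-\Omega(b,t)=\int_b^\infty N\dd b'\ge c(T-t)\int_b^\infty g(b',t)\dd b'-1 .
\]
Multiply by $g$ and integrate in $b$ to get $aI-I'\ge c(T-t)I^2-I$. By \eqref{Irate} there are $c_1>0$ and $t_2<T$ with $(A-\log I)'\ge c_1/(T-t)$ on $[t_2,T)$. Thus
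\[
e^{A(t')}\le Ce^{A(t)}\Big(\frac{T-t}{T-t'}\Big)^{2+c_1},\qquad t_2\le t'\le t .
\]
This gives $H(t)\le C+C(T-t)^2e^{A(t)}$. Since $H\to\infty$, for $t$ close to $T$ we have
\begin{equation}\label{Hrate}
H(t)\le C(T-t)^2e^{A(t)} .
\end{equation}

\emph{Step 3: the lower bounds.} Define $b_*$ by $e^{-\beta b_*}H(t)=1$, so that $b_*\to\infty$ as $t\to T$. By \eqref{Lupper},
\[
L(b,t')\le Ce^{-b}+Ce^{-\beta(b-b_*)}\qquad\text{for } b\ge b_*,\ t'\le t .
\]
Hence $K(b_*,t')\le C$ and $\Phi(b_*,t')\ge A(t')-C$. So $\rho_x(b_*,t')\ge ce^{A(t')}/H(t)$, and by \eqref{Hrate} this is at least $c(T-t)^{-2}$ for $t'\in[2t-T,t]$. Integrating $w_t=\rho_x$ over that interval gives $w(b_*,t)\ge c(T-t)^{-1}-C$.
\end{proof}

\begin{Rem}
For a profile of order $s$, the first equation in \eqref{targ} gives $-U'(0)=((s-1)c_l+2)/s$. The exponents computed in \cite{HL} give values between $2.86$ and $2.90$ for $s=2,3,4,5$, in agreement with \eqref{ratebound}.
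\end{Rem}

\section{Estimates of the Near-field Solutions}
\label{nearfield}
In this section we show that every solution eventually satisfies bounds near the origin that do not depend on its data. From now on $\beta$ is smaller than an absolute constant. In this section and the next, $O(\cdot)$ and $C$ involve only absolute constants.

Let $R=e^{-\beta b}\in[0,1]$, so that $R=0$ is the origin, and write $L=R\ell$, $w=Rv$. Then \eqref{lag} reads
\[
\ell_t=v,\qquad v_t=fe^{\Phi-R\ell},\qquad \Phi=\frac1\beta\int_R^1\frac{e^{R'\ell}-1}{R'}\dd R' .
\]
For $\beta<1/2$, the functions $f$ and $w_0/R$ are $C^1$ in $R\in[0,1]$, and $w_0/R$ vanishes at $R=0$. The derivatives $\ell_R$, $v_R$ obey linear equations. So $\ell$ and $v$ are $C^1$ in $R$ for $t<T$, and by Lemma~\ref{blowup} they are bounded in $C^1[R_0,1]$ up to time $T$ for each $R_0>0$. We put
\[
B(t)=v|_{R=0}=f(0)H'(t).
\]
By Lemma~\ref{blowup}, $B\to\infty$ and $\int_0^TB^2\dd t=\infty$.

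Where $v>0$ and $f>0$, we define
\[
k=\frac{\rho_x}{w}=\frac{v_t}{v},\qquad r=\frac wk,\qquad \partial=\frac1N\partial_b=-\frac{\beta}{vK}\partial_R .
\]
Thus $\partial$ is the derivative with respect to $\Omega$ at fixed time. From \eqref{lag} and \eqref{Nt},
\begin{equation}\label{LV}
w_t=kw,\qquad k_t=k(\Omega-k-w),\qquad N_t=(k+w)N,\qquad \partial p=k+w .
\end{equation}
Let $m=\partial k$, $n=\partial w$ and $\nu=n+rm$, so that $K\nu=\partial_b\log(kw)$. Differentiating \eqref{LV}, we get
\begin{equation}\label{mn}
m_t=(\Omega-3k-2w)m+k(1-n),\qquad (Kn)_t=Nm,\qquad (K\nu)_t=N(1-n).
\end{equation}
Also
\begin{equation}\label{nbeta}
K(n+\beta)=\beta(K-1)-\beta Rv_R/v .
\end{equation}
In particular $n=-\beta$ at the origin.

\begin{Lem}\label{structure}
There are $t_1<T$ and $R_1>0$ such that on $\mathcal R=[0,R_1]\times[t_1,T)$
\[
v>0,\qquad 0<k<\Omega,\qquad r=O(\beta),\qquad n=O(\beta),\qquad m+n\ge\tfrac13 .
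\]
\end{Lem}
\begin{proof}
\emph{Step 1: the origin.} At $R=0$ we have $w=0$, $K=1$ and $k=B'/B$. By \eqref{LV}, $(B(a-k))'=Ba'$. Since $a\to\infty$ and $B$ increases, $k<a$ for $t$ close to $T$. For such $t$, the function $E=B^2/k$ satisfies $E'=(3k-a)E\le2B^2$, and \eqref{mn} gives $(Em)'=(1+\beta)B^2$. So $\big(E(m-\frac12)\big)'\ge\beta B^2$, and $m>\frac12$ for $t$ close to $T$.

Fix such a time $t_1$. By continuity there is $R_1>0$ such that, on $[0,R_1]$ at time $t_1$,
\[
f>0,\quad v>0,\quad k<\Omega,\quad m>\tfrac12,\quad |K-1|+r+|n+\beta|+rm\le\beta .
\]
The inequality $v>0$ persists. So does $k<\Omega$, because $(\Omega-k)_t=p+kw-k(\Omega-k)$. Hence $K$ and $g$ are nondecreasing in $t$ on $\mathcal R$.

\emph{Step 2: a continuity argument.} Consider the maximal time interval starting at $t_1$ on which $K<1+14\beta$ and $m>0$ throughout $[0,R_1]$. Write $K_1=K(\cdot,t_1)$. Since $r=w^2K/g$, integrating \eqref{energy} gives
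\[
r\le r(\cdot,t_1)\frac{K}{K_1}+2\Big(\frac K{K_1}-1\Big)=O(\beta).
\]
By \eqref{mn}, $Kn$ is nondecreasing, so $n\ge-2\beta$. The last equation of \eqref{mn} then gives
\[
Kn\le K\nu\le K_1\nu(\cdot,t_1)+(1+2\beta)(K-K_1)\le C\beta .
\]
Thus $n=O(\beta)$. The first equation of \eqref{mn} and $k<\Omega$ give $m_t\ge k\big(1-n-(2+2r)m\big)$. So $m\ge\frac12-C\beta$ and $m+n\ge\frac13$.

It remains to improve the bound on $K$. For $R>0$ let $J=N/(a-\Omega)$. We have $(a-\Omega)_t=\int_\Omega^a(k+w)\dd\Omega'$ and $\partial(k+w)\ge\frac13$. Therefore
\[
(\log J)_t=k+w-\frac1{a-\Omega}\int_\Omega^a(k+w)\dd\Omega'\le-\frac{a-\Omega}6 ,
\]
that is, $J_t\le-K_t/6$. At time $t_1$ we have $|n|\le2\beta$, so $w\le2\beta(a-\Omega)$ and $J\le2\beta K_1$. Since $J\ge0$, we conclude that $K\le(1+\beta)(1+12\beta)<1+14\beta$. So the maximal interval is $[t_1,T)$.
\end{proof}

\begin{Lem}\label{twothirds}
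There is $M$, depending on the solution, such that at all points of $\mathcal R$ with $\Omega\ge M$,
\[
\frac k\Omega=\frac23+O(\beta),\qquad \frac p{\Omega^2}=\frac13+O(\beta),\qquad m=\frac23+O(\beta).
\]
\end{Lem}
\begin{proof}
Let $\kappa=k/\Omega<1$ and $\Lambda=p/\Omega^2$. Let $\Omega_1(t)$ and $p_1(t)$ be the values of $\Omega$ and $p$ at $R_1$. They are bounded by Lemma~\ref{blowup}, and $\Omega\ge\Omega_1(t_1)>0$ on $\mathcal R$. By \eqref{LV} and Lemma~\ref{structure},
\begin{equation}\label{pformula}
p=p_1+\int_{\Omega_1}^\Omega(1+r)\kappa\,\Omega'\dd\Omega'\le p_1+(k+w)\Omega .
\end{equation}
In particular $\Lambda$ is bounded on $\mathcal R$. Along a particle we use $\varphi$ as time, so that $\mathrm d\varphi=\Omega\dd t$. Then
\begin{equation}\label{logistic}
\frac{\mathrm d\kappa}{\mathrm d\varphi}=\kappa\big(1-(1+r)\kappa-\Lambda\big),\qquad \frac{\mathrm d\log\Omega}{\mathrm d\varphi}=\Lambda .
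\end{equation}
By \eqref{pformula} and \eqref{logistic}, $(\log\kappa)_t\ge-p_1/\Omega$ whenever $\kappa\le\frac14$. So $\kappa$ has a positive lower bound on $\mathcal R$.

Let $\kappa_-$ and $\kappa_+$ be the lower and upper limits of $\kappa$ on $\mathcal R$ as $\Omega\to\infty$. By \eqref{pformula},
\[
\tfrac12\kappa_--o(1)\le\Lambda\le\tfrac12\kappa_++C\beta+o(1)\qquad\text{as }\Omega\to\infty .
\]
Fix any large $M'$. Since $\Omega$ is bounded at time $t_1$ and $\Lambda$ is bounded, a particle with sufficiently large $\Omega$ has spent an arbitrarily long $\varphi$-time in $\{\Omega\ge M'\}$. Comparing \eqref{logistic} with logistic equations with constant coefficients, and then letting $M'\to\infty$, we get
\[
\kappa_+\le1-\tfrac12\kappa_-,\qquad \kappa_-\ge1-\tfrac12\kappa_+-C\beta .
\]
Hence $\kappa_\pm=\frac23+O(\beta)$, and the first two claims hold for $\Omega\ge M'$ when $M'$ is large. In that region \eqref{mn} reads
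\[
\frac{\mathrm dm}{\mathrm d\varphi}=-\big(1+O(\beta)\big)m+\frac23+O(\beta).
\]
Now $\Omega$ is monotone in both $R$ and $t$, and $a\to\infty$. So $\mathcal R\cap\{\Omega\le M'\}$ lies in a set of the form $\{t\le t'\}\cup\{R\ge R'\}$ with $t'<T$ and $R'>0$, and $m$ is bounded there. The third claim follows for $M$ much larger than $M'$.
\end{proof}

We now rescale by $a(t)$. On $\mathcal R$ we introduce
\[
\tau=A(t),\qquad z=\frac\Omega a,\qquad \eta=\frac ka,\qquad \omega=\frac wa,\qquad P=\frac p{a^2},\qquad \lambda=\frac{a'}{a^2}.
\]
The origin is at $z=1$, and $\tau\to\infty$ as $t\to T$. The functions $\eta$ and $\omega$ are $C^1$ in $(z,\tau)$, with $\eta_z=m$ and $\omega_z=n$. By \eqref{LV},
\begin{equation}\label{rescaled}
\begin{gathered}
D\eta=\eta(z-\eta-\omega-\lambda),\qquad D\omega=\omega(\eta-\lambda),\qquad D=\partial_\tau+V\partial_z,\\
V=P-\lambda z,\qquad P_z=\eta+\omega,\qquad \lambda=P|_{z=1}.
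\end{gathered}
\end{equation}

\begin{Lem}\label{absorbing}
There is $\tau_0$ such that $\mathcal Z=\{\tau\ge\tau_0,\ e^{-\tau/4}\le z\le1\}$ lies in the image of $\mathcal R$, and on $\mathcal Z$
\begin{equation}\label{apriori}
\begin{gathered}
\eta=\big(\tfrac23+O(\beta)\big)z,\qquad P=\big(\tfrac13+O(\beta)\big)z^2,\qquad V=-\big(\tfrac13+O(\beta)\big)z(1-z),\\
m=\tfrac23+O(\beta),\qquad n=-\beta+O\big(\beta(1-z)\big),\\
\omega=O\big(\beta z(1-z)\big),\qquad \omega=\beta(1-z)+O\big(\beta(1-z)^2\big).
\end{gathered}
\end{equation}
\end{Lem}
\begin{proof}
By Lemma~\ref{twothirds}, $\mathrm d\log a/\mathrm d\tau=\lambda\ge0.3$ for large $\tau$. So $\Omega=az$ exceeds both $M$ and $\Omega_1$ on $\mathcal Z$ if $\tau_0$ is large. This gives the estimates for $\eta$, $P$ and $m$. The estimate for $V$ follows from $V=P-\lambda z$ when $z\le\frac12$, and from
\begin{equation}\label{Vinner}
V=\lambda(1-z)-\int_z^1(\eta+\omega)\dd z'
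\end{equation}
when $z\ge\frac12$. The first estimate for $\omega$ follows from $\omega=r\eta$, $n=O(\beta)$ and $\omega|_{z=1}=0$.

The estimate for $n$ is new only for $z\ge\frac12$. Backward characteristics stay in that region, because $V\le0$. There $Dn=\omega(m-n)=O(\beta(1-z))$ and $D\log(1-z)\ge\frac17$. So $Q=|n+\beta|/(1-z)$ satisfies $DQ\le-Q/7+C\beta$. By \eqref{nbeta}, $Q$ is bounded at any fixed time. After increasing $\tau_0$ we therefore have $Q=O(\beta)$. Integration in $z$ gives the last estimate.
\end{proof}

\section{Contraction of the Rescaled Equations}
\label{contraction}
In this section we show that any two solutions satisfying \eqref{apriori} approach each other. The order $s$ enters through the last estimate in \eqref{apriori}, which makes the difference of the two vorticities vanish to second order at $z=1$.

\begin{Thm}\label{contract}
Let $(\eta,\omega)$ and $(\bar\eta,\bar\omega)$ solve \eqref{rescaled} and satisfy \eqref{apriori} on $\mathcal Z$, with the same small $\beta$ and with $\tau_0\ge10$. Then on $\mathcal Z$
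\[
|\eta-\bar\eta|\le\sqrt z\,e^{-(\tau-\tau_0)/12},\quad |\omega-\bar\omega|\le\sqrt z\,(1-z)^2e^{-(\tau-\tau_0)/12},\quad |\lambda-\bar\lambda|\le e^{-(\tau-\tau_0)/12}.
\]
\end{Thm}
\begin{proof}
Write $\delta\eta=\eta-\bar\eta$, and similarly for the other quantities. A superscript $1$ denotes the value at $z=1$, and $\Delta=\delta\eta-\delta\eta^1$. Let $D$ be the derivative along the characteristics of the first solution. On the boundary $z=e^{-\tau/4}$ we have $D\log z<-\frac14$, so backward characteristics stay in $\mathcal Z$ until they reach $\tau=\tau_0$.

Put $d=z-\eta-\bar\eta-\omega-\lambda=-\frac13(1+z)+O(\beta)$. Subtracting the equations gives
\begin{align}
D\delta\eta&=d\,\delta\eta-\bar m\,\delta P+(z\bar m-\bar\eta)\delta\lambda-\bar\eta\,\delta\omega,\label{e1}\\
D\Delta&=d\,\Delta+(d-d^1)\delta\eta^1-(\bar\eta-\bar\eta^1)\delta\lambda-\bar m\,\delta V-\bar\eta\,\delta\omega,\label{e2}\\
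D\delta\omega&=(\eta-\lambda)\delta\omega+\bar\omega(\delta\eta-\delta\lambda)-\bar n\,\delta V.\label{e3}
\end{align}

Fix $\tau_*>\tau_0$, and let $\Gamma$ be a large absolute constant, to be chosen below. For $S\ge1$ put $\epsilon=Se^{-(\tau-\tau_0)/12}$ and
\[
Q_1=\frac{|\delta\eta|}{\epsilon\sqrt z},\qquad Q_2=\frac{|\Delta|}{\Gamma\epsilon(1-z)},\qquad Q_3=\frac{|\delta\omega|}{\sqrt\beta\,\epsilon\sqrt z\,(1-z)^2}.
\]
By \eqref{apriori}, each $Q_i$ is at most $C\sqrt\beta/\epsilon$. So there is a least $S\ge1$ for which $Q_1,Q_2,Q_3\le1$ on $\mathcal Z\cap\{\tau\le\tau_*\}$, and $Q_i\le\frac12$ at $\tau=\tau_0$. We will show that $Q_i\le0.9$ on this set. Then $S=1$ by minimality, and the Theorem follows because $\tau_*$ is arbitrary.

\emph{Step 1: the nonlocal terms.} At $z=e^{-\tau/4}$ we have $\delta P=O(\beta e^{-\tau/2})$. Also $e^{-\tau/2}\le\epsilon z^{3/2}$ on $\mathcal Z$. Integrating $\delta P_z=\delta\eta+\delta\omega$, and using \eqref{Vinner} for $z\ge\frac12$, we get
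\begin{equation}\label{nonlocal}
|\delta P|\le\big(\tfrac23+C\sqrt\beta\big)\epsilon z^{3/2},\qquad |\delta\lambda|\le\epsilon,\qquad |\delta V|\le C\epsilon z(1-z).
\end{equation}
From \eqref{apriori},
\[
D\log z=-\tfrac13(1-z)+O(\beta),\qquad D\log(1-z)=\tfrac13z+O(\beta).
\]

\emph{Step 2: the estimate of $Q_1$.} Since $z\bar m-\bar\eta=O(\beta z)$, equations \eqref{e1} and \eqref{nonlocal} give
\begin{align*}
DQ_1&\le\Big(-\frac{1+z}3+\frac{1-z}6+\frac1{12}\Big)Q_1+\frac{4z}9+C\sqrt\beta\\
&=-\Big(\frac1{12}+\frac z2\Big)Q_1+\frac{4z}9+C\sqrt\beta .
\end{align*}
For small $\beta$ the right-hand side is negative when $Q_1\ge0.9$. So $Q_1\le0.9$.

\emph{Step 3: the estimate of $Q_2$.} For $z\le\frac12$ we have $|\Delta|\le2\epsilon$, so $Q_2\le4/\Gamma$. Now let $z\ge\frac12$, a region that backward characteristics do not leave. There $d\le-\frac12+C\beta$. All terms on the right of \eqref{e2} except the first are bounded by $C\epsilon(1-z)$, with $C$ independent of $\Gamma$. Hence
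\[
DQ_2\le-\tfrac14Q_2+C/\Gamma .
\]
We fix $\Gamma$ so large that these bounds give $Q_2\le0.9$.

\emph{Step 4: the estimate of $Q_3$.} Let $F=\bar\omega(\delta\eta-\delta\lambda)-\bar n\,\delta V$ be the forcing term in \eqref{e3}. For $z\le\frac12$, \eqref{nonlocal} gives $|F|\le C\beta\epsilon z$. For $z\ge\frac12$ we use \eqref{Vinner} to write
\[
F=\big(\bar\omega+(1-z)\bar n\big)(\delta\eta^1-\delta\lambda)+\bar\omega\Delta+\bar n\int_z^1(\Delta+\delta\omega)\dd z' .
\]
By \eqref{apriori}, $\bar\omega+(1-z)\bar n=O(\beta(1-z)^2)$. So in both cases $|F|\le C\Gamma\beta\epsilon\sqrt z\,(1-z)^2$. Therefore
\[
DQ_3\le\Big(\frac{2z}3-\frac13+\frac{1-z}6-\frac{2z}3+\frac1{12}\Big)Q_3+C\Gamma\sqrt\beta\le-\frac1{12}Q_3+C\Gamma\sqrt\beta .
\]
For small $\beta$ this gives $Q_3\le0.9$, which completes the proof.
\end{proof}

\section{Existence of and Convergence to the Self-Similar Profiles}
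\label{existence}
In this section we obtain the profiles as limits of the rescaled solutions, and we prove \eqref{conv}. Constants may again depend on $\beta$ and on the solution.

If $(\eta,\omega)$ satisfies \eqref{apriori} on $\mathcal Z$, then so does each forward translate in $\tau$. Applying Theorem~\ref{contract} to a solution and its translates, we find limits $\eta_*(z)$, $\omega_*(z)$ and $\lambda_*$ such that on $\mathcal Z$
\begin{equation}\label{limit}
\frac{|\eta-\eta_*|}{\sqrt z}+\frac{|\omega-\omega_*|}{\sqrt z\,(1-z)^2}+|\lambda-\lambda_*|\le Ce^{-\tau/12}.
\end{equation}
Applying it to two different solutions shows that these limits depend only on $s$. They are Lipschitz on $(0,1]$ and inherit \eqref{apriori}. With $P_*=\int_0^z(\eta_*+\omega_*)\dd z'$ and $V_*=P_*-\lambda_*z$, passing to the limit in \eqref{rescaled} gives
\begin{equation}\label{steady}
V_*\eta_*'=\eta_*(z-\eta_*-\omega_*-\lambda_*),\qquad V_*\omega_*'=\omega_*(\eta_*-\lambda_*).
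\end{equation}
Since $V_*<0$ on $(0,1)$, the limits are smooth there. The function $\omega_*$ is positive near $z=1$ and solves a linear equation, so it is positive on $(0,1)$. Also $\eta_*(1)=1-\lambda_*$.

By \eqref{steady}, $(V_*/\omega_*)'=1$. By \eqref{Vinner}, $V_*/\omega_*\to-(1-2\lambda_*)/\beta$ as $z\to1$. Hence
\begin{equation}\label{integral}
V_*=-(c_l\lambda_*-z)\,\omega_*,\qquad\text{where}\quad c_l:=\frac1{\lambda_*}\Big(1+\frac{1-2\lambda_*}\beta\Big).
\end{equation}
Since $\lambda_*=\frac13+O(\beta)$, we have $c_l=\beta^{-1}+O(1)$. It follows from \eqref{integral} and \eqref{apriori} that
\begin{equation}\label{omegastar}
\omega_*\ge cz(1-z),\qquad \omega_*=z/c_l+O(z^2)\quad\text{as }z\to0 .
\end{equation}

Define a decreasing bijection $\Xi:(0,1]\to[0,\infty)$ by
\begin{equation}\label{Xi}
\log\Xi(z)=\frac{\log(1-z)}\beta+\int_z^1\Big(\frac1{\omega_*}-\frac1{\beta(1-z')}\Big)\dd z' .
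\end{equation}
At $\xi=\Xi(z)$ we set
\[
W=\frac{\omega_*}{\lambda_*},\qquad U=-\frac{\xi z}{\lambda_*},\qquad \Theta'=\frac{\eta_*\omega_*}{\lambda_*^2},
\]
and we take $\Theta(0)=0$.

\begin{Lem}
The functions $(W,U,\Theta)$ solve \eqref{targ}.
\end{Lem}
\begin{proof}
We have $\xi\partial_\xi=-\omega_*\partial_z$. So $(U/\xi)'=W/\xi$, and $U/\xi\to0$ at infinity. This is the third equation. By \eqref{integral}, $(c_l\xi+U)\partial_\xi=\lambda_*^{-1}V_*\partial_z$. Hence \eqref{steady} becomes
\[
(c_l\xi+U)W'=\Theta'-W,\qquad (c_l\xi+U)\Theta''=-(2+U')\Theta' .
\]
The first of these is the second equation of \eqref{targ}. The other says that $\big((c_l\xi+U)\Theta'\big)'=(c_l-2)\Theta'$, and integration from $0$ gives the first equation.
\end{proof}

\begin{proof}[Proof of \eqref{conv}]
We have $(1/a)_t=-\lambda$, so $(T-t)a\to1/\lambda_*$. Define the length scale
\[
l(t)=(\beta a/B)^{1/\beta}e^{-A}.
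\]
Then $\mathrm d\log l/\mathrm d\tau=(\lambda-\eta|_{z=1})/\beta-1$ and $\mathrm d\log a/\mathrm d\tau=\lambda$. By \eqref{limit} and \eqref{integral}, the derivative of $\log l+c_l\log a$ is $O(e^{-\tau/12})$. So $la^{c_l}$ has a positive limit, and $l(t)\sim l_0(T-t)^{c_l}$ for some $l_0>0$.

Next we express the position $x$ in terms of $z$. At fixed $t$, as $x\to0$, we have $R\sim(xe^A)^\beta$ and $BR\sim w\sim\beta a(1-z)$. So $1-z\sim(x/l)^\beta$. Since $x\partial_xz=-\omega$, the function $\log(x/l)$ is given by the right-hand side of \eqref{Xi} with $\omega$ in place of $\omega_*$. By \eqref{limit} and \eqref{omegastar},
\begin{equation}\label{relative}
\Big|\frac\omega{\omega_*}-1\Big|+\Big|\frac\eta{\eta_*}-1\Big|+\Big|\log\frac{x}{l\,\Xi(z)}\Big|\le\frac{Ce^{-\tau/12}}{\sqrt z}\le Ce^{-\tau/24}
\end{equation}
for $e^{-\tau/12}\le z<1$ and large $\tau$.

Now $w=a\omega$, $\rho_x=a^2\eta\omega$ and $u/x=-az$. The functions $W$, $\Theta'$ and $U/\xi$ have limits at $0$ and at $\infty$, so they are uniformly continuous in $\log\xi$. Thus \eqref{relative} gives \eqref{conv} in the region $z\ge e^{-\tau/12}$.

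Outside that region $\xi\to\infty$ uniformly, so the three profiles tend to zero. The rescaled solution also tends to zero there. This follows from $\eta+\omega\le2z$ on $\mathcal R$, and from Lemma~\ref{blowup} for the labels $R\ge R_1$.
\end{proof}

\section{Behavior of the Solutions at the Singularity Time}
\label{farfield}
In this section we prove \eqref{final}, which completes the proof of Theorem~\ref{universal}. By Lemma~\ref{blowup} the solution extends to $t=T$ for $x>0$. The position at time $T$ is a homeomorphism of $(0,1]$ as a function of the initial position.

By \eqref{omegastar} and \eqref{Xi}, $z\,\Xi(z)^{1/c_l}$ has a positive limit as $z\to0$. By \eqref{steady},
\[
\Big(\log\frac{\eta_*}z\Big)'=\frac{z(z-\eta_*-\omega_*)-P_*}{zV_*},
\]
which is bounded near $0$. So $\eta_*/z$ has a positive limit $\kappa_*$.

Consider a particle that starts close to the origin. Its value of $z$ is close to $1$ at $\tau_0$. As $\tau\to\infty$ it is $O(e^{-0.3\tau})$, because $\Omega$ stays bounded along the particle. Let $\tau_1$ be the first time after $\tau_0$ at which $z=e^{-\tau/12}$. Then $\tau_1\to\infty$ as the starting point tends to $0$. At that time, \eqref{relative} and the convergence of $la^{c_l}$ give
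\begin{equation}\label{frozen}
\Omega\sim C_1x^{-1/c_l},\qquad w\sim\Omega/c_l,\qquad k\sim\kappa_*\Omega,
\end{equation}
where $C_1>0$ does not depend on the particle.

After $\tau_1$ we have $\Omega\ge M$, so Lemma~\ref{twothirds} gives $D\log z=\Lambda z-\lambda\le-\frac14$. The integral of $\Omega\dd t=z\dd\tau$ over the rest of the path is therefore at most $4e^{-\tau_1/12}$. By \eqref{LV} and Lemma~\ref{twothirds}, the time derivatives of $\log x$, $\log\Omega$, $\log w$ and $\log k$ along the path are all $O(\Omega)$. So \eqref{frozen} still holds at time $T$.

Since $u=-x\Omega$, this proves the first two relations in \eqref{final}. The third follows by integrating $\rho_x=kw\sim\kappa_*C_1^2c_l^{-1}x^{-2/c_l}$ from the origin. \qed

\begin{thebibliography}{99}

\bibitem{CHL}
B.~Chen, D.~Huang and X.~Li.
\newblock Novel self-similar finite-time blowups with singular profiles of the 1D Hou--Luo model and the 2D Boussinesq equations: a numerical investigation.
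\newblock arXiv:2604.01868, 2026.

\bibitem{CH21}
J.~Chen and T.~Y. Hou.
\newblock Finite time blowup of 2D Boussinesq and 3D Euler equations with $C^{1,\alpha}$ velocity and boundary.
\newblock {\em Comm. Math. Phys.}, 383:1559--1667, 2021.

\bibitem{CH22}
J.~Chen and T.~Y. Hou.
\newblock Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data, I and II.
\newblock arXiv:2210.07191 and arXiv:2305.05660.

\bibitem{CHH}
J.~Chen, T.~Y. Hou and D.~Huang.
\newblock Asymptotically self-similar blowup of the Hou--Luo model for the 3D Euler equations.
\newblock {\em Ann. PDE}, 8, 2022. arXiv:2106.05422.

\bibitem{CHKLSY}
K.~Choi, T.~Y. Hou, A.~Kiselev, G.~Luo, V.~\v Sver\'ak and Y.~Yao.
\newblock On the finite-time blowup of a one-dimensional model for the three-dimensional axisymmetric Euler equations.
\newblock {\em Comm. Pure Appl. Math.}, 70:2218--2243, 2017.

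\bibitem{CKY}
K.~Choi, A.~Kiselev and Y.~Yao.
\newblock Finite time blow up for a 1D model of 2D Boussinesq system.
\newblock {\em Comm. Math. Phys.}, 334:1667--1679, 2015.

\bibitem{E}
T.~M. Elgindi.
\newblock Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\mathbb R^3$.
\newblock {\em Ann. of Math.}, 194:647--727, 2021.

\bibitem{EJ}
T.~M. Elgindi and I.-J. Jeong.
\newblock On the effects of advection and vortex stretching.
\newblock {\em Arch. Ration. Mech. Anal.}, 235:1763--1817, 2020.

\bibitem{HL}
T.~Y. Hou and P.~Liu.
\newblock Self-similar singularity of a 1D model for the 3D axisymmetric Euler equations.
\newblock arXiv:1407.5740, 2014.

\bibitem{HuangLi}
D.~Huang and X.~Li.
\newblock Asymptotically self-similar finite-time blowups of the generalized Constantin--Lax--Majda model and the 1D Hou--Luo model.
\newblock arXiv:2611.37084, 2026.

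\bibitem{HQWW}
D.~Huang, X.~Qin, X.~Wang and D.~Wei.
\newblock Exact self-similar finite-time blowup of the Hou--Luo model with smooth profiles.
\newblock {\em Comm. Math. Phys.}, 406, 2025.

\bibitem{KS}
A.~Kiselev and V.~\v Sver\'ak.
\newblock Small scale creation for solutions of the incompressible two-dimensional Euler equation.
\newblock {\em Ann. of Math.}, 180:1205--1220, 2014.

\bibitem{LH}
G.~Luo and T.~Y. Hou.
\newblock Potentially singular solutions of the 3D axisymmetric Euler equations.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 111:12968--12973, 2014.

\end{thebibliography}

\end{document}
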